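\documentclass[12pt]{amsart}
\usepackage[top=3.2cm,bottom=3.8cm,left=3cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\V}{\operatorname{vol}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\begin{document}

\begin{center}
{\large\bf The generalized Busemann--Petty problem with subspace\\ dimensions $2$ and $3$ via integration by parts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt

\begin{center}
\begin{minipage}{14cm}
{\bf Abstract:}
Lin, Liu and Xiong recently proved that if every $m$-dimensional central section of one origin-symmetric convex body is no larger than the corresponding section of another, with $m=2$ or $3$, then the volumes of the bodies are ordered in the same way. We give a short proof that quotes only the Brunn--Minkowski inequality and Stokes' theorem. Their key identity is obtained by integration by parts, with no Fourier analysis. Both values of $m$ are treated at once, and no earlier case of the Busemann--Petty problem is assumed.
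\end{minipage}
\end{center}

\vskip 20pt
\section{\bf Introduction}

We work in Euclidean space $\Rn$, with unit sphere $\Sn$. By a \emph{convex body} we mean a compact convex set that has interior points. The symbol $\V_m$ stands for $m$-dimensional volume, and $G(n,m)$ for the set of $m$-dimensional linear subspaces of $\Rn$.

In 1956, Busemann and Petty \cite{BP} asked whether an origin-symmetric convex body with smaller central hyperplane sections than another must have smaller volume. Counterexamples were first found by Larman and Rogers \cite{LR}, and were brought down to $n=5$ by Papadimitrakis \cite{Pa} and Gardner \cite{Ga}. Building on Lutwak's theory of intersection bodies \cite{Lu}, Gardner \cite{Ga3} showed that the answer is affirmative for $n=3$, and Zhang \cite{Zh4} did so for $n=4$. Gardner, Koldobsky and Schlumprecht \cite{GKS} handled all dimensions by the Fourier transform, and Barthe, Fradelizi and Maurey \cite{BFM} gave an elementary derivation of their formulas.

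The \emph{generalized Busemann--Petty problem}, due to Zhang \cite{Zh}, allows sections of any fixed dimension $m<n$.

\vskip 3pt
$\mathbf{(GBP).}$ Suppose that two origin-symmetric convex bodies $K,L\subset\Rn$ satisfy
\begin{equation}\label{hyp}
\V_m(K\cap E)\leq \V_m(L\cap E),\quad \forall\, E\in G(n,m).
\end{equation}
Must $\V_n(K)\leq\V_n(L)$?
\vskip 3pt

The case $m=1$ is immediate. For $m\geq4$ there are counterexamples, by Bourgain and Zhang \cite{BZ} (see also \cite{RZ}) and Koldobsky \cite{Ko}. The two remaining cases were settled in 2026 by Lin, Liu and Xiong \cite{LLX}. This article gives a simpler proof of their theorem.

\begin{thm}\label{main}
Let $m\in\{2,3\}$ and $n>m$. If origin-symmetric convex bodies $K$ and $L$ in $\Rn$ satisfy \eqref{hyp}, then $\V_n(K)\leq\V_n(L)$.
\end{thm}

Let us describe the argument and its relation to \cite{LLX}.

First, we keep the weight introduced there. For a Schwartz function $f$ on $\mathbb{R}^{k+3}$ and a $3$-dimensional subspace $E$, it is the determinant $w_f(E)$ of $-\int_E D^2f$ on $E^\perp$. Lin, Liu and Xiong showed that $w_f\geq0$ when $f$ is even and log-concave, and that
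\begin{equation}\label{intro-id}
\text{the mean of $w_f(E)$ over all $E$ containing $u$ is}\quad c^k,\qquad c=2\pi\int_{\mathbb R}f(ru)\dd r,
\end{equation}
for each unit vector $u$. They derive \eqref{intro-id} from Fourier inversion, the slice-projection theorem, the Andr\'eief identity and the Blaschke--Petkantschin formula.

Second, we replace that derivation by the following observation, which is the main point of this article. The orthonormal pairs in $u^\perp$ form a compact manifold. It carries two explicit $1$-forms $\tau$ and $\alpha$ such that $\tau\wedge(d\tau)^k$ is the invariant volume form and
\[
\tau\wedge(d\alpha)^k=w_f\;\tau\wedge(d\tau)^k .
\]
One integration by parts exchanges a factor $d\alpha$ for $c\,d\tau$. Doing this $k$ times gives \eqref{intro-id}, constant included.

Finally, we apply \eqref{intro-id} to $f=e^{-Q}$ with $Q$ a convex polynomial, and pass directly to volumes. This makes unnecessary the Gaussian regularization, the weak-$*$ compactness argument and Zhang's characterization of the problem by measures on $G(n,m)$, all of which enter the proof in \cite{LLX}. Gardner's theorem \cite{Ga3}, used there for $m=2$, is not needed either: it is the case $n=3$ of Theorem \ref{main}.

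Several of our tools have precedents. The form $d\alpha$ is a version of the closed form $\kappa$ that Gelfand, Graev and Shapiro \cite{GGS} attach to the plane transform, and related $2$-forms occur in \'Alvarez Paiva's work \cite{AP} on Hilbert's fourth problem. The integration by parts is the standard one by which a Reeb field determines contact volume; see Geiges \cite{Ge}, and compare Weinstein \cite{We}. The last step of the proof is Lutwak's comparison argument \cite{Lu}. Reaching $m=2$ by adding a dimension parallels the passage from $n=4$ to $n=3$ in \cite{GKS}.

Section \ref{sec2} contains notation, an averaging lemma and the form of Brunn's theorem that we use. Theorem \ref{main} is proved in Section \ref{sec3}.

\vskip 20pt
\section{\bf Preliminaries}\label{sec2}

From now on $m\in\{2,3\}$, $n>m$, and
\[
k=n-m,\qquad N=k+3 .
\]
We write $\RN=\Rn\times\mathbb{R}^{3-m}$. Thus $\Rn$ is all of $\RN$ if $m=3$, and is a hyperplane of $\RN$ if $m=2$. The group ${\rm O}(n)$ acts on the first factor.

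\subsection{The Funk--Radon transform}\

\vskip 5pt
Let $\sigma$ be the uniform probability measure on $\Sn$. For $\varphi\in C(\Sn)$ and $F\in G(n,m)$, the \emph{Funk--Radon transform} $(\R_m\varphi)(F)$ is the mean of $\varphi$ over $\Sn\cap F$. The \emph{radial function} of an origin-symmetric convex body $K$ is $\rho_K(u)=\max\{r: ru\in K\}$. If $\omega_j$ is the volume of the unit ball of $\mathbb{R}^j$, polar coordinates give
\begin{equation}\label{polar}
\V_m(K\cap F)=\omega_m(\R_m\rho_K^m)(F),\qquad \V_n(K)=\omega_n\int_{\Sn}\rho_K^n\dd\sigma .
\end{equation}

For a unit vector $u\in\RN$, let $\nu_u$ be the unique probability measure on $\{E\in G(N,3):u\in E\}$ that is invariant under the orthogonal maps fixing $u$. The \emph{dual transform} of $w\in C(G(N,3))$ is
\[
(\R_3^tw)(u)=\int w(E)\dd\nu_u(E).
\]
For $m=3$, the next lemma is the usual duality between $\R_3$ and $\R_3^t$. The same proof covers $m=2$.

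\begin{lem}\label{average}
If $\varphi\in C(\Sn)$ and $w\in C(G(N,3))$ satisfy $\R_m\varphi\geq0$ and $w\geq0$, then
\[
\int_{\Sn}\varphi\,\R_3^tw\dd\sigma\geq0 .
\]
\end{lem}

\begin{proof}
Fix $e\in\Sn$ and let $\dd U$ be the Haar probability measure on ${\rm O}(n)$. The integral equals
\[
\int\Big(\int_{{\rm O}(n)}\varphi(Ue)\,w(UE)\dd U\Big)\dd\nu_e(E).
\]
For $\nu_e$-almost every $E$, the subspace $F=E\cap\Rn$ has dimension $m$. An orthogonal map $T$ of $F$, extended by the identity on $F^\perp$, belongs to ${\rm O}(n)$ and satisfies $TE=E$. Replace $U$ by $UT$ and average over $T$. Since $e\in F$, the inner integral becomes
$\int_{{\rm O}(n)}(\R_m\varphi)(UF)\,w(UE)\dd U\geq 0$.
\end{proof}

\subsection{Two classical results}\

\vskip 5pt
We use Stokes' theorem in the form $\int_X d\beta=0$, where $X$ is a compact oriented manifold without boundary and $\beta$ is a smooth form of degree $\dim X-1$. We also need the following.

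\begin{thm}[Brunn]\label{brunn}
If $C\subset\RN$ is compact, convex and origin-symmetric, then
\[
\V_3(C\cap(E+y))\leq\V_3(C\cap E),\quad E\in G(N,3),\enspace y\in\RN.
\]
\end{thm}

Indeed, if $A=C\cap(E+y)$ is nonempty, then $\frac12A+\frac12(-A)\subset C\cap E$, and the Brunn--Minkowski inequality \cite[Theorem 7.1.1]{Sc} applies.

\vskip 20pt
\section{\bf Proof of Theorem \ref{main}}\label{sec3}

Let $\Sch(\RN)$ be the space of real Schwartz functions. For $f\in\Sch(\RN)$ and $E\in G(N,3)$, consider the symmetric $N\times N$ matrix
\[
M_f(E)=-\int_E D^2f(x)\dd x .
\]
A derivative in a direction of $E$ integrates to zero over $E$. Hence $M_f(E)$ vanishes on $E$ and maps $E^\perp$ into itself. The \emph{weight} of \cite{LLX} is the continuous function
\[
w_f(E)=\det\big(M_f(E)|_{E^\perp}\big),\quad E\in G(N,3).
\]
Its sign is determined as in \cite{LLX}.

\begin{lem}\label{sign}
If $f\in\Sch(\RN)$ is nonnegative and even, and the sets $\{f\geq t\}$, $t>0$, are convex, then $w_f\geq0$.
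\end{lem}

\begin{proof}
By Theorem \ref{brunn}, the function
\[
y\longmapsto\int_Ef(x+y)\dd x=\int_0^\infty\V_3\big(\{f\geq t\}\cap(E+y)\big)\dd t
\]
is largest at $y=0$. Its Hessian there is $-M_f(E)$, so $M_f(E)$ is positive semidefinite.
\end{proof}

We now give the new proof of the identity \cite[Theorem 3.2]{LLX}.

\begin{thm}\label{identity}
For every $f\in\Sch(\RN)$ and every unit vector $u\in\RN$,
\[
(\R_3^tw_f)(u)=c^k,\qquad\text{where}\quad c=2\pi\int_{\mathbb R}f(ru)\dd r .
\]
\end{thm}

\begin{proof}
Let $X$ be the manifold of orthonormal pairs $(p,q)$ in $u^\perp$. It is compact, has no boundary, and has dimension $2k+1$. For $(p,q)\in X$ put $E=\operatorname{span}\{u,p,q\}$ and $x=ru+sp+tq$. Define two $1$-forms on $X$ by
\[
\tau=\langle p,dq\rangle,\qquad
\alpha=-\int_{\mathbb{R}^3}\frac{\langle\nabla f(x),\,s\,dq-t\,dp\rangle}{s^2+t^2}\dd r\dd s\dd t .
\]
Here $d$ is the exterior derivative on $X$, and $r,s,t$ are parameters. The integrand and each of its derivatives in $(p,q)$ are $O\big((s^2+t^2)^{-1/2}(1+|x|)^{-3}\big)$, which is integrable over $\mathbb{R}^3$. So $\alpha$ is smooth and may be differentiated under the integral sign.

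\vskip 3pt
\textbf{Step 1.} Compute the forms at one point of $X$.

Let $e_1,\dots,e_k$ be an orthonormal basis of $E^\perp$ with $M_f(E)e_i=\lambda_ie_i$. Put $a_i=\langle e_i,dp\rangle$ and $b_i=\langle e_i,dq\rangle$. Since $u,p,q$ are orthonormal and $u$ is fixed,
\begin{equation}\label{frame}
dp=-\tau\,q+\sum_i a_i\,e_i,\qquad dq=\tau\,p+\sum_i b_i\,e_i .
\end{equation}
In particular, $\tau,a_1,b_1,\dots,a_k,b_k$ is a basis of the cotangent space.

By \eqref{frame}, the $\tau$-component of $s\,dq-t\,dp$ is $sp+tq$. Write $sp+tq=\ell v$ in polar coordinates, with $v$ on the unit circle of $\operatorname{span}\{p,q\}$. The $\tau$-component of $\alpha$ is then
\[
-\int_{\mathbb R}\int_{\mathbb{S}^1}\int_0^\infty\frac{\partial}{\partial \ell}f(ru+\ell v)\dd \ell\dd v\dd r=2\pi\int_{\mathbb R}f(ru)\dd r=c .
\]
Therefore
\begin{equation}\label{alpha}
\alpha=c\,\tau+(\text{a linear combination of the $a_i$ and $b_i$}).
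\end{equation}

Next, let $f_{ij}$ be the entries of $D^2f(x)$. Since $f_{ij}=f_{ji}$,
\[
d\langle\nabla f(x),s\,dq-t\,dp\rangle
=\sum_{i,j}f_{ij}\,(s\,dp_i+t\,dq_i)\wedge(s\,dq_j-t\,dp_j)
=(s^2+t^2)\sum_{i,j}f_{ij}\,dp_i\wedge dq_j .
\]
The factor $s^2+t^2$ cancels the denominator in $\alpha$, so $d\alpha=\sum_{i,j}M_f(E)_{ij}\,dp_i\wedge dq_j$. Also $d\tau=\sum_i dp_i\wedge dq_i$. Substituting \eqref{frame}, and recalling that $M_f(E)$ vanishes on $E$, we get
\begin{equation}\label{two}
d\tau=\sum_{i=1}^k a_i\wedge b_i,\qquad d\alpha=\sum_{i=1}^k\lambda_i\,a_i\wedge b_i .
\end{equation}

\textbf{Step 2.} Integrate by parts.

By \eqref{two}, the form $\tau\wedge(d\tau)^k$ vanishes nowhere. It is invariant under the orthogonal maps fixing $u$, so it orients $X$ and defines an invariant measure. The image of this measure under $(p,q)\mapsto E$ is a positive multiple of $\nu_u$. By \eqref{two} again, $(d\alpha)^k=\lambda_1\cdots\lambda_k(d\tau)^k=w_f(E)(d\tau)^k$. Consequently,
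\[
(\R_3^tw_f)(u)=\frac{I_k}{I_0},\qquad\text{where}\quad I_j=\int_X\tau\wedge(d\alpha)^j\wedge(d\tau)^{k-j}.
\]

For $1\leq j\leq k$, the form $\Theta=(d\alpha)^{j-1}\wedge(d\tau)^{k-j}$ is closed. Stokes' theorem applied to $\tau\wedge\alpha\wedge\Theta$ gives
\[
I_j=\int_X\tau\wedge d\alpha\wedge\Theta=\int_X\alpha\wedge d\tau\wedge\Theta .
\]
At each point, \eqref{two} shows that $d\tau\wedge\Theta$ is a multiple of $a_1\wedge b_1\wedge\dots\wedge a_k\wedge b_k$. So only the term $c\,\tau$ of \eqref{alpha} contributes to the last integral, and $I_j=c\,I_{j-1}$. Hence $I_k=c^kI_0$.
\end{proof}

\noindent{\bf Remark 1.} The dimension of $E$ enters through the fact that $E\cap u^\perp$ is a plane. In a plane, the weight $(s^2+t^2)^{-1}$ does two things: it cancels the factor produced by $d$, and it turns the $\tau$-component of $\alpha$ into the integral of a radial derivative.

\begin{thm}\label{positive}
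Let $K$ be an origin-symmetric convex body in $\Rn$. If $\varphi\in C(\Sn)$ and $\R_m\varphi\geq0$, then
\[
\int_{\Sn}\varphi\,\rho_K^{\,n-m}\dd\sigma\geq0 .
\]
\end{thm}

\begin{proof}
Let $K^\circ$ be the polar body of $K$. For an integer $j\geq1$, set
\[
Q_j(x)=\frac{1}{\V_n(K^\circ)}\int_{K^\circ}\langle x,v\rangle^{2j}\dd v,\qquad
f_j(x,z)=e^{-Q_j(x)-|z|^2},\qquad (x,z)\in\Rn\times\mathbb{R}^{3-m}.
\]
The polynomial $Q_j$ is convex, homogeneous of degree $2j$, and positive away from the origin. Thus $f_j\in\Sch(\RN)$, and $w_{f_j}\geq0$ by Lemma \ref{sign}. For $u\in\Sn$, homogeneity gives
\[
\int_{\mathbb R}f_j(ru)\dd r=\rho_j(u)\int_{\mathbb R}e^{-r^{2j}}\dd r,\qquad\text{where}\quad\rho_j=Q_j^{-1/(2j)} .
\]
By Theorem \ref{identity}, the restriction of $\R_3^tw_{f_j}$ to $\Sn$ is a positive multiple of $\rho_j^{\,k}$. Lemma \ref{average} now yields $\int_{\Sn}\varphi\,\rho_j^{\,k}\dd\sigma\geq0$.

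On a probability space, $L^{2j}$ norms increase to the $L^\infty$ norm. So $1/\rho_j(u)$ increases to $\max_{v\in K^\circ}|\langle u,v\rangle|=1/\rho_K(u)$. Since $\rho_1$ is bounded on $\Sn$, dominated convergence finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\varphi=\rho_L^m-\rho_K^m$. By \eqref{hyp} and \eqref{polar}, $\R_m\varphi\geq0$. For any $a,b>0$, in either order,
\begin{equation}\label{elem}
a^{n-m}(b^m-a^m)=m\int_a^b a^{n-m}r^{m-1}\dd r\leq m\int_a^b r^{n-1}\dd r=\frac mn\,(b^n-a^n).
\end{equation}
Taking $a=\rho_K(u)$ and $b=\rho_L(u)$, we conclude from Theorem \ref{positive} and \eqref{polar} that
\[
0\leq\int_{\Sn}\varphi\,\rho_K^{\,n-m}\dd\sigma\leq\frac mn\int_{\Sn}(\rho_L^n-\rho_K^n)\dd\sigma=\frac{m}{n\,\omega_n}\big(\V_n(L)-\V_n(K)\big).\qedhere
\]
\end{proof}

\noindent{\bf Remark 2.} As is usual with Lutwak's argument, $L$ may be any star body with a positive continuous radial function. Moreover, \eqref{elem} is strict unless $a=b$, so under \eqref{hyp} the volumes are equal only if $K=L$.

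\vskip 10pt
\end{document}
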